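\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reg}{\mathit{Regret}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sech}{sech}

\title{\textbf{An Instance-Optimal Regret Bound for Nonstationary Online Linear Programming from Polylogarithmically Many Samples}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonstationary Online Linear Programming (OLP) over a horizon of length $n$. Orders arrive according to a Poisson process whose unknown intensity may change arbitrarily over time, and the decision-maker holds $k$ historical sample paths. We ask how large $k$ must be to match $\Reg^*$, the regret of the optimal online policy that knows the intensity.

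We propose an algorithm that uses $k=\mathrm{polylog}(n)$ sample paths and has regret at most $(1+\epsilon)\Reg^*+O(\log n)$. The bound holds instance by instance. It requires no smoothness in time, no density and no non-degeneracy. Apart from boundedness, we assume only that clearly profitable orders keep arriving and that their consumption vectors span the resource space. Without this assumption, the additive term increases by $\epsilon\sqrt n$. We also show that a single sample does not suffice. There are instances with $\Reg^*=O(1)$ on which every algorithm with $k$ sample paths has regret $\tilde\Omega(n^{1/(2k+2)})$. The number of samples needed for instance optimality is therefore $(\log n)^{\Theta(1)}$.
\end{abstract}

\section{Introduction}
Online Linear Programming (OLP) models a decision-maker who must accept or reject orders as they arrive, using resources that cannot be replenished (\citealp{Agrawal2014}). Airline seats and advertising budgets are allocated in this way. In such applications demand changes over the planning horizon, and what is known about these changes comes from a small number of past horizons.

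\citet{Xu2026} recently showed that one past horizon can be enough. They obtain $O((\log n)^2)$ regret when the distributions change smoothly, the rewards have densities bounded away from zero, and the fluid problem is non-degenerate. These conditions make the instance easy even when the distributions are known. Without them, the best achievable regret can be bounded, logarithmic, or a power of $n$ up to $\sqrt n$, depending on fine features of the demand and the resource endowment. It is not known in general which case occurs.

A learning algorithm should then be compared with the optimal policy for the instance at hand. This is a demanding benchmark. With $k$ sample paths, expected rewards and consumptions can be estimated only to accuracy $\sqrt{n/k}$, while the optimal regret may be as small as a constant. This paper asks: how many samples are needed to match the optimal regret on each nonstationary instance?

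\subsection{Main Contribution}
We consider $m$ resources and nonstationary Poisson arrivals, the classical model of revenue management (\citealp{Gallego1997}) and one of the extensions proposed by \citet{Xu2026}. Let $\Reg^*$ be the smallest regret of an online policy that knows the arrival intensity. Our main result, Theorem \ref{thm:main}, is that one algorithm with $\mathrm{poly}(m,1/\epsilon,\log n)$ sample paths satisfies
\[
\Reg\le(1+\epsilon)\Reg^*+O(\log n).
\]
Thus the algorithm attains the optimal order of regret whenever that order is at least $\log n$, and nearly the optimal leading constant whenever it is larger. The intensity may jump at any time, the rewards may have atoms and gaps, and the fluid problem may be degenerate. The one structural assumption is that clearly profitable orders make up a fixed share of the remaining demand in every direction of the resource space. If it fails, the bound holds with an extra term $\epsilon\sqrt n$.

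Theorem \ref{thm:lower} shows that the number of samples has to grow. We construct single-resource instances with two reward values and $\Reg^*=O(1)$ on which a single sample forces regret $\tilde\Omega(n^{1/4})$. Polylogarithmic regret on these instances requires $\Omega(\log n/\log\log n)$ samples.

The upper bound has two parts. First, we prove that every instance has a near-optimal policy that changes its acceptance rule only polylogarithmically many times before a short final interval (Theorem \ref{thm:slow}). This policy follows an optimal policy along a simulated \emph{shadow path}. The shadow path is steered to consume the same resources as the real path, yet its distribution stays within a factor $1+o(1)$ of the true one. Second, we prove that such policies can be learned with a small \emph{relative} error in regret (Theorem \ref{thm:learn}). The tool is a reverse hypercontractive inequality, which shows that a bootstrap is very unlikely to underestimate the regret of a decision.

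Our results are statistical. The power of $\log n$ in the sample size is large, and the algorithm solves a dynamic program with an $m$-dimensional state.

\subsection{Related Works}
For i.i.d. orders, the optimal regret is understood class by class. It is bounded for finitely many types (\citealp{Arlotto2019,Bumpensanti2020,Vera2021}) and logarithmic for non-degenerate continuous distributions (\citealp{Li2022,Bray2025}). Without non-degeneracy, \citet{Jiang2025} and \citet{Chen2025} prove $O((\log n)^2)$ bounds for two classes of distributions, and \citet{Zhang2026a} shows that the former is tight. Polynomial rates appear when little mass lies near the acceptance threshold (\citealp{Besbes2025,Zhang2026b}). The closest result in spirit is the meta-theorem of \citet{Besbes2025}: their simulation-based policy inherits, up to a simulation error, the guarantee of any reference algorithm that meets certain conditions. Our bound compares directly with the optimal policy for the given instance and endowment.

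For nonstationary orders with a single sample, \citet{Balseiro2023} obtain $\tilde O(\sqrt n)$ regret with one resource. \citet{Ghuge2025} give a $(1-\epsilon)$-approximation with many resources, and \citet{Faw2026} make its resource requirement nearly optimal. These are worst-case guarantees, which correspond to regret of order at least $\sqrt n$. Polylogarithmic regret is obtained by \citet{Xu2026} under the conditions above, and by \citet{Feng2026} for finitely many consumption types with time-invariant reward densities. We do not improve these single-sample bounds within their classes. Theorem \ref{thm:lower} shows that they cannot be extended to all instances with small optimal regret.

Our proofs draw on several earlier ideas. \citet{Faw2026} also apply the decisions of a simulated run to the real orders; their simulation is not steered, so the two runs differ by order $\sqrt n$. \citet{Krylov1999} approximates controlled diffusions by piecewise constant policies, with additive error. Our coupling combines Lindeberg's replacement method with the idea of holding a discrepancy in a fixed distribution (\citealp{Liu2022}). Reverse hypercontractivity is due to \citet{Borell1982} and was extended to general product spaces by \citet{Mossel2013}. We prove the version for Poisson thinning that we need.

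Section \ref{sec:setup} gives the model, the lower bound and the algorithm. Section \ref{sec:slow} constructs near-optimal policies with few updates, and Section \ref{sec:learn} shows how to learn them. Section \ref{sec:regret} states the regret bound, and Section \ref{sec:conclusion} concludes. The proofs are in Section \ref{sec:appendix}.

\section{Problem Setup and Algorithm}\label{sec:setup}
An order $\xi=(t,u,a)$ has an arrival time $t\in[0,n]$, a reward $u$ and a resource consumption $a$. The set $\omega$ of orders is a Poisson process with intensity $\mu(d\xi)=dt\,\mu_t(du,da)$. Each $\mu_t$ has total mass at most one, and its dependence on $t$ is arbitrary. The resource endowment is $b$.

\begin{assumption}\label{as:bounded}
We have $b\in[0,2n]^m$, $u\in[0,1]$ and $a\in[0,1]^m$. There is a known $\Lambda\ge1$ such that $u\le\Lambda a_i$ whenever $a_i>0$.
\end{assumption}
The last condition holds if the positive entries of $a$ are at least $1/\Lambda$. A feasible policy $\pi$ accepts or rejects each order on arrival and never consumes more than $b$. Let $R(\pi)$ be its total reward, and let $R^{off}$ be the value of the offline LP
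\[
\max\Big\{\sum_{\xi\in\omega}ux_\xi:\ \sum_{\xi\in\omega}ax_\xi\le b,\ 0\le x_\xi\le1\Big\}.
\]
Define $\Reg(\pi)=\E[R^{off}-R(\pi)]$. Let $\Reg^*$ be the infimum of $\Reg(\pi)$ over feasible policies that know $\mu$. Throughout, $c$ and $C$ are positive absolute constants whose values may change from line to line.

\subsection{The $k$-sample Setting}
\begin{assumption}\label{as:samples}
The intensity $\mu$ is unknown. At time $0$, the decision-maker has $k$ independent copies of $\omega$, which are independent of $\omega$.
\end{assumption}
The case $k=1$ is the single-sample setting. The next theorem shows that no fixed $k$ can match $\Reg^*$.

\begin{thm}\label{thm:lower}
For all large $n$ and every $k\ge1$, there are two instances with $m=\Lambda=1$ and the same $b$ such that
\begin{enumerate}[label=(\alph*)]
\item both have $\Reg^*\le C$ and satisfy Assumption \ref{as:clear} below with $\gamma=1/6$;
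\item every policy with $k$ sample paths has regret at least $c\,n^{1/(2k+2)}/(\log n)^{3/2}$ on one of them.
\end{enumerate}
\end{thm}
In these instances, the inventory at time $n/2$ must land in a window of width about $\sqrt{n\log n}$ that depends on the later demand. The window is just wide enough for the noise in that demand, and it leaves no room for estimation error.

\subsection{Algorithm}
We first replace the resource constraint by a penalty. Suppose a policy \emph{selects} the orders with $x_\xi=1$, regardless of feasibility, and let $Y=\sum ax_\xi$. Its \emph{penalized reward} is $\tilde R=\sum ux_\xi-\Lambda\norm{(Y-b)^+}_1$. For $p\in[0,\Lambda]^m$, define
\[
D(p;\xi,x)=(u-a^Tp)^+-(u-a^Tp)x,\qquad T(p,Y)=p^T(b-Y)+\Lambda\norm{(Y-b)^+}_1 .
\]
Then $0\le D\le m\Lambda$ and $T\ge0$, and $T(p,\cdot)$ is $\Lambda$-Lipschitz in $\norm{\cdot}_1$.

\begin{lem}\label{lem:penalty}
Under Assumption \ref{as:bounded}, the following hold.
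\begin{enumerate}[label=(\alph*)]
\item The offline LP has an optimal dual solution in $[0,\Lambda]^m$. For every $p\in[0,\Lambda]^m$,
\[
R^{off}-\tilde R\le\sum_{\xi\in\omega}D(p;\xi,x_\xi)+T(p,Y),
\]
with equality if $p$ is an optimal dual solution.
\item Accepting each selected order whenever it fits earns at least $\tilde R-m\Lambda$.
\end{enumerate}
\end{lem}

Fix an accuracy $\epsilon\in(0,1]$ and a margin $\gamma\in(0,1]$. For a large absolute constant $C_0$, put
\begin{equation}\label{eq:param}
M=\Big\lceil\frac{C_0m\Lambda\log n}{\gamma\epsilon}\Big\rceil,\qquad B=\Big(\frac{m\Lambda}{\gamma\epsilon}\Big)^3\log n .
\end{equation}
From now on we assume $n\ge M^{150}$, which holds for all large $n$ when the other parameters are fixed. We have not tried to optimize the exponents.

Let $\tau_j=nM^{-j}$, and call $(n-\tau_j,n-\tau_{j+1}]$ \emph{stage} $j$. Let $J$ be the largest integer with $\tau_J\ge M^{46}$. Cut each stage $j<J$ into $M^{12}$ equal \emph{epochs}. This gives epochs $I_1,\dots,I_K$ with $K\le M^{13}$. The \emph{final interval} $I_{K+1}=(n-\tau_J,n]$ has length less than $M^{47}$.

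In each epoch we use one logistic acceptance rule. Let $\chi(\xi)=(u,a,aa^T)\in[0,1]^d$, where $d=1+m+m^2$, and define
\[
\sigma_\theta(\xi)=\frac{1}{1+e^{-\theta^T\chi(\xi)}},\qquad \theta\in\Theta=(n^{-6}\mathbb Z)^d\cap[-2n^4,2n^4]^d .
\]
Every order, real or sampled, is given an independent uniform coin, which we treat as part of the order. Rule $\theta$ selects $\xi$ if its coin is at most $\sigma_\theta(\xi)$. Let $U_i(\theta)$ and $Y_i(\theta)$ be the total reward and consumption of the orders that rule $\theta$ selects in $I_i$. A \emph{$K$-update policy} picks a rule at the start of each epoch, based on the past and on private randomness. In the final interval it may select orders in any non-anticipating way.

Let $S$ be the union of the $k$ sample paths. The \emph{bootstrap path} keeps each point of $S$ independently with probability $1/k$. Write $\hE$ for expectation over the bootstrap path given $S$. The algorithm computes the best $K$-update policy for this path. In the final interval, set $\hat V(n,y)=-\Lambda\norm{y^-}_1$, keep $\hat V(\cdot,y)$ constant between points of $S$, and at each $\xi=(t,u,a)\in S$ set
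\begin{equation}\label{eq:tail}
\hat V(t-,y)=\hat V(t,y)+\tfrac1kG(y,\xi),\quad G(y,\xi)=\big(u+\hat V(t,y-a)-\hat V(t,y)\big)^+ .
\end{equation}
The same formula defines $G$ for real orders. Then set $\hat V_{K+1}=\hat V(n-\tau_J,\cdot)$ and
\begin{equation}\label{eq:dp}
\hat V_i(y)=\max_{\theta\in\Theta}\hE\big[U_i(\theta)+\hat V_{i+1}(y-Y_i(\theta))\big],\qquad i=K,\dots,1 .
\end{equation}

\begin{algorithm}[H]
\caption{}\label{alg}
\begin{algorithmic}[1]
\State Compute (\ref{eq:tail}) and (\ref{eq:dp}) from $S$. Set the virtual inventory $y=b$.
\For{$i=1,\dots,K$}
\State Select orders in $I_i$ by a rule $\theta$ that attains $\hat V_i(y)$ at the start of $I_i$.
\EndFor
\State In $I_{K+1}$, select $\xi$ if $G(y,\xi)>0$.
\State Throughout, when an order is selected, set $y\gets y-a$ and accept the order if it fits the real inventory.
\end{algorithmic}
\end{algorithm}

\subsection{A Margin Assumption on the Orders}
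\begin{assumption}\label{as:clear}
There is a set $\A$ of orders such that
\begin{enumerate}[label=(\alph*)]
\item with probability at least $1-1/n$, the offline LP has an optimal dual solution $p$ with $u-a^Tp\ge\gamma$ for all $\xi\in\A$;
\item $\int_{\A}aa^T\one\{t>t_0\}\,d\mu\succeq\gamma(n-t_0)I$ for all $t_0\in[0,n]$.
\end{enumerate}
\end{assumption}
Algorithm \ref{alg} does not need to know $\A$. The assumption places no regularity condition on the orders near the acceptance threshold, which are the ones that determine $\Reg^*$. It also allows the dual solution to be non-unique and resources to be on the verge of binding.

Part (a) can be checked on the fluid dual $g(p)=b^Tp+\int(u-a^Tp)^+d\mu$. By Bernstein's inequality and a union bound over a grid, with probability at least $1-1/n$ every offline dual solution in $[0,\Lambda]^m$ minimizes $g$ up to $C\sqrt{mn\log n}$. So it suffices that $u-a^Tp\ge\gamma$ on $\A$ for all such near-minimizers. For example, the Poisson analogue of the conditions of \citet{Xu2026} implies Assumption \ref{as:clear} for large $n$, with $\A$ the orders whose rewards are near the top of the support.

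\section{Policies with Few Updates}\label{sec:slow}
In this section $\mu$ is known. Our goal is the following theorem.

\begin{thm}\label{thm:slow}
Under Assumptions \ref{as:bounded} and \ref{as:clear}, there is a $K$-update policy with
\[
\E[R^{off}-\tilde R]\le(1+\epsilon/3)\Reg^*+CB .
\]
Without Assumption \ref{as:clear}, the same holds with $\epsilon\sqrt n/2$ added to the right side.
\end{thm}

\subsection{Matching Two Moments}
The next two lemmas show that, within an epoch, only a few moments of an acceptance rule matter.

\begin{lem}\label{lem:moments}
For every epoch $I$ and every measurable $\phi$ with values in $[0,1]$, there is $\theta\in\Theta$ with $\norm{\int_I\chi\,(\sigma_\theta-\phi)\,d\mu}_\infty\le n^{-2}$.
\end{lem}

For $s\ge m$, let $f$ be the density on $\mathbb R^m$ proportional to $\prod_i\sech(x_i/s)$. Let $f_\Sigma$ be its convolution with $N(0,\Sigma)$. Put $\Pi=2ms^2I$ and $\beta=5m^3/s$.

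\begin{lem}\label{lem:gauss}
\begin{enumerate}[label=(\alph*)]
\item Consider a point process on an interval of length at most $s^2$, with marks in $[0,1]^m$ and a predictable intensity of total rate at most $2$. Let $W$ be the compensated sum of the marks and $\Gamma$ its predictable covariation. Then $\Gamma\preceq\Pi$, and for all $z$,
\[
e^{-\beta}f_\Pi(z)\le\E f_{\Pi-\Gamma}(z-W)\le e^{\beta}f_\Pi(z).
\]
\item If $\Sigma,\Sigma'\succeq0$ differ by at most $s$ in each entry, then $f_\Sigma\le e^\beta f_{\Sigma'}$.
\end{enumerate}
\end{lem}
By part (a), a vector with density $f_\Pi$ can be split approximately into the noise of one epoch and a remainder. Adding other noise with the same covariance to the remainder restores the density $f_\Pi$.

\subsection{The Shadow Path}
Fix a feasible policy $\pi^\circ$ with regret at most $\Reg^*+1$. By fixing its random seed, we may take it to be deterministic. We run $\pi^\circ$ on a simulated path $\omega^\circ$. Let $\phi(\xi)\in\{0,1\}$ be the decision that $\pi^\circ$ would make on $\xi$, given the shadow orders before the arrival time of $\xi$.

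Each stage $0\le j\le J+5$ creates a discrepancy $z_j\in\mathbb R^m$ between the real and the shadow consumption. We cancel it in the next stage by changing the shadow intensity slightly on $\A$. Define
\[
s_j=\frac{\sqrt{\tau_j}}{M^6},\qquad \Sigma_j=\int_{\A\cap\text{stage }j}aa^Td\mu,\qquad v_j=\Sigma_j^{-1}z_{j-1}\one\{\norm{z_{j-1}}_\infty\le Ms_{j-1}\},
\]
with $v_0=0$. If Assumption \ref{as:clear} is not made, take $\A=\emptyset$ and $v_j=0$ for all $j$. Let $Q_j$ be the law of the Poisson process on stage $j$ with intensity $\mu^j=(1+v_j^Ta\one_\A)\mu$. We show in (\ref{eq:v}) that $\norm{v_j}_1\le1$.

\emph{Stages $j<J$.} Take $s=s_j$ in Lemma \ref{lem:gauss}, and draw a fresh vector $Z$ from $f_\Pi$. In each epoch $I$ of the stage, do the following.
\begin{enumerate}
\item For a candidate segment $\zeta$ of the shadow path in $I$, put
\[
W(\zeta)=\sum_{\xi\in\zeta}a\phi-\int_Ia\phi\,d\mu^j,\qquad\Gamma(\zeta)=\int_Iaa^T\phi\,d\mu^j .
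\]
At the start of $I$, draw $\zeta$ from the law proportional to
\[
f_{\Pi-\Gamma(\zeta)}(Z-W(\zeta))\,Q_j(d\zeta).
\]
\item Now $\phi$ is determined on all of $I$. Apply to the real orders the rule $\theta$ that Lemma \ref{lem:moments} gives for $\phi$.
\item Let $W'$ be the real consumption in $I$ minus its mean $\int_Ia\sigma_\theta\,d\mu$. Replace $Z$ by $Z-W(\zeta)+W'$.
\end{enumerate}
Let $z_j$ be the total change of $Z$ during the stage.

\emph{Stages $J\le j\le J+5$.} These stages lie in the final interval. Form the shadow path from the real one by deleting each order in $\A$ with probability $(v_j^Ta)^-$ and adding an independent Poisson process with intensity $(v_j^Ta)^+\one_\A\mu$. Select a real order if $\phi(\xi)=1$. Let $z_j$ be the real consumption minus the shadow consumption in the stage, minus the compensator of this difference. After stage $J+5$, the shadow orders equal the real orders, and we continue to follow $\phi$.

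This defines a $K$-update policy. Let $Y$ and $Y^\circ$ be the total real and shadow consumptions, and let $\Psi(\omega^\circ)=\int_\A(1-\phi)\,d\mu$. Write $\E_\mu$ for the expectation of a function of $\omega^\circ$ when $\omega^\circ$ is Poisson with intensity $\mu$.

\begin{prop}\label{prop:shadow}
There is an event $\mathcal E$ with $\Prob(\mathcal E^c)\le n^{-10}$ and the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\E[F(\omega^\circ)\one_{\mathcal E}]\le e^{2/M}\E_\mu F$ for every $F\ge0$.
\item Under Assumption \ref{as:clear}, we have $\Lambda\E\norm{z_{J+5}}_1\le CB$, and on $\mathcal E$,
\[
\Lambda\norm{Y-Y^\circ}_1\le\Lambda\norm{z_{J+5}}_1+\gamma\Psi/M+1 .
\]
\item Without Assumption \ref{as:clear}, we have $\Lambda\norm{Y-Y^\circ}_1\le\epsilon\sqrt n/2$ on $\mathcal E$.
\end{enumerate}
\end{prop}
Part (a) is a multiplicative bound. This matters because $\Reg^*$ may come from events of polynomially small probability. The term $\Psi$ in part (b) appears because the steering fails when $\pi^\circ$ rejects orders in $\A$. Such rejections are costly for $\pi^\circ$, so we can charge this term to its regret.

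To prove Theorem \ref{thm:slow}, we apply Lemma \ref{lem:penalty}(a) to the real path at the offline price of the \emph{shadow} path. The terms $T$ of the two paths are close by Proposition \ref{prop:shadow}. The terms $D$ are compared by the following lemma.

\begin{lem}\label{lem:comp}
Let $x(\xi)$ be predictable decisions for a Poisson process $\omega$ with intensity $\mu$. Put $A(p)=\sum_{\xi\in\omega}D(p;\xi,x(\xi))$ and $\bar A(p)=\int D(p;\xi,x(\xi))\,d\mu$. For $\delta\in(0,1]$, both
\[
\E\sup_{p\in[0,\Lambda]^m}\big[A(p)-(1+\delta)\bar A(p)\big]\quad\text{and}\quad\E\sup_{p\in[0,\Lambda]^m}\big[\bar A(p)-(1+\delta)A(p)\big]
\]
are at most $Cm^2\Lambda(\log n)/\delta$.
\end{lem}

\section{Bootstrap Estimates of Regret}\label{sec:learn}
The bootstrap value $\hat V_1(b)$ is a poor estimate of the optimal reward. However, the regret of a decision is a nonnegative function of the path, and one additional order changes it by a bounded amount. The expectation of such a function is rarely underestimated by more than a small factor.

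\begin{lem}\label{lem:boot}
Let $1\le L\le n$. Let $F\ge0$ be a function of finite sets of orders with $F(\emptyset)\le n^2$ and $F(\omega\cup\{\xi\})\le F(\omega)+L$ for all $\omega$ and $\xi$. If $\eta\in(0,1)$ and $k\ge200(\log n)/\eta$, then
\[
\Prob\big\{\E F+L>e^{2\eta}(\hE F+L)\big\}\le\exp\Big(-\frac{k\eta^2}{200\log n}\Big).
\]
\end{lem}
An average of $F$ over the $k$ sample paths would not satisfy this bound, since it misses events of probability much less than $1/k$. The bootstrap sees these events by recombining orders from different paths.

The failure probability is small enough for a union bound over all rules and a grid of inventories. The relative errors then compound only $K$ times, which gives the following result.

\begin{thm}\label{thm:learn}
Under Assumptions \ref{as:bounded} and \ref{as:samples} with $k\ge M^{150}$, for every $K$-update policy $\pi$,
\[
\Reg(\text{Algorithm \ref{alg}})\le e^{1/M}\,\E[R^{off}-\tilde R(\pi)]+Cm\Lambda .
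\]
\end{thm}

\section{Regret Analysis}\label{sec:regret}
Apply Theorem \ref{thm:learn} to the policy of Theorem \ref{thm:slow}. Since $e^{1/M}(1+\epsilon/3)\le1+\epsilon$ and $e^{1/M}\le2$, we obtain our main result.

\begin{thm}\label{thm:main}
Let $M$ be given by (\ref{eq:param}), and suppose $\min\{n,k\}\ge M^{150}$. Under Assumptions \ref{as:bounded}, \ref{as:samples} and \ref{as:clear},
\[
\Reg(\text{Algorithm \ref{alg}})\le(1+\epsilon)\Reg^*+C\Big(\frac{m\Lambda}{\gamma\epsilon}\Big)^3\log n .
\]
Under Assumptions \ref{as:bounded} and \ref{as:samples} alone, the same bound holds with $\epsilon\sqrt n$ added to the right side.
\end{thm}
Consequently, under these assumptions any regret bound for a policy that knows $\mu$ transfers to Algorithm \ref{alg}, up to the factor $1+\epsilon$ and an additive $O(\log n)$. By Theorem \ref{thm:lower}, a guarantee of this form requires $k=\Omega(\log n/\log\log n)$.

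\subsection{Future extension: removing the margin assumption}
Assumption \ref{as:clear} is used only to cancel the discrepancies $z_j$. It ensures that a good policy keeps accepting enough orders to absorb them. Without it, a good policy might suddenly stop accepting orders in some direction of the resource space. We do not know whether the term $\epsilon\sqrt n$ is necessary in that case.

\section{Conclusion}\label{sec:conclusion}
We studied how much historical data is needed in nonstationary OLP to perform as well as the optimal policy that knows the demand. For Poisson arrivals with a margin condition, polylogarithmically many sample paths give regret $(1+\epsilon)\Reg^*+O(\log n)$ on every instance, and no constant number of paths does. The proof never determines $\Reg^*$. It shows that a near-optimal policy needs few updates, and that the regret of such policies can be learned with small relative error.

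The exact power of $\log n$ in the sample size remains open. Other natural questions are whether the result extends to one order per period in discrete time, and whether it can be attained by an algorithm that only re-solves linear programs.

\begin{thebibliography}{99}
\small
\bibitem[Agrawal et~al.(2014)]{Agrawal2014} S.~Agrawal, Z.~Wang, and Y.~Ye. A dynamic near-optimal algorithm for online linear programming. \emph{Operations Research}, 62(4), 2014.
\bibitem[Arlotto and Gurvich(2019)]{Arlotto2019} A.~Arlotto and I.~Gurvich. Uniformly bounded regret in the multisecretary problem. \emph{Stochastic Systems}, 9(3), 2019.
\bibitem[Balseiro et~al.(2023)]{Balseiro2023} S.~Balseiro, R.~Kumar, V.~Mirrokni, B.~Sivan, and D.~Wang. Robust budget pacing with a single sample. In \emph{ICML}, 2023.
\bibitem[Besbes et~al.(2025)]{Besbes2025} O.~Besbes, Y.~Kanoria, and A.~Kumar. Dynamic resource allocation: Algorithmic design principles and spectrum of achievable performances. \emph{Operations Research}, 2025.
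\bibitem[Borell(1982)]{Borell1982} C.~Borell. Positivity improving operators and hypercontractivity. \emph{Mathematische Zeitschrift}, 180, 1982.
\bibitem[Bray(2025)]{Bray2025} R.~Bray. Logarithmic regret in multisecretary and online linear programs with continuous valuations. \emph{Operations Research}, 2025.
\bibitem[Bumpensanti and Wang(2020)]{Bumpensanti2020} P.~Bumpensanti and H.~Wang. A re-solving heuristic with uniformly bounded loss for network revenue management. \emph{Management Science}, 66(7), 2020.
\bibitem[Chen and Wang(2025)]{Chen2025} Y.~Chen and W.~Wang. Beyond non-degeneracy: Revisiting certainty equivalent heuristic for online linear programming. arXiv:2501.01716, 2025.
\bibitem[Faw et~al.(2026)]{Faw2026} M.~Faw, S.~Singla, and Y.~Wang. Online allocation using few samples. arXiv:2609.17343, 2026.
\bibitem[Feng et~al.(2026)]{Feng2026} Y.~Feng, J.~Jiang, and Y.~Wang. Non-stationary online resource allocation: Learning from a single sample. arXiv:2602.18114, 2026.
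\bibitem[Gallego and van Ryzin(1997)]{Gallego1997} G.~Gallego and G.~van Ryzin. A multiproduct dynamic pricing problem and its applications to network yield management. \emph{Operations Research}, 45(1), 1997.
\bibitem[Ghuge et~al.(2025)]{Ghuge2025} R.~Ghuge, S.~Singla, and Y.~Wang. Single-sample and robust online resource allocation. In \emph{STOC}, 2025.
\bibitem[Jiang et~al.(2025)]{Jiang2025} J.~Jiang, W.~Ma, and J.~Zhang. Degeneracy is OK: Logarithmic regret for network revenue management with indiscrete distributions. \emph{Operations Research}, 2025.
\bibitem[Krylov(1999)]{Krylov1999} N.~V. Krylov. Approximating value functions for controlled degenerate diffusion processes by using piece-wise constant policies. \emph{Electronic Journal of Probability}, 4, 1999.
\bibitem[Li and Ye(2022)]{Li2022} X.~Li and Y.~Ye. Online linear programming: Dual convergence, new algorithms, and regret bounds. \emph{Operations Research}, 70(5), 2022.
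\bibitem[Liu et~al.(2022)]{Liu2022} Y.~P. Liu, A.~Sah, and M.~Sawhney. A Gaussian fixed point random walk. In \emph{ITCS}, 2022.
\bibitem[Mossel et~al.(2013)]{Mossel2013} E.~Mossel, K.~Oleszkiewicz, and A.~Sen. On reverse hypercontractivity. \emph{Geometric and Functional Analysis}, 23, 2013.
\bibitem[Shorack and Wellner(1986)]{Shorack1986} G.~Shorack and J.~Wellner. \emph{Empirical Processes with Applications to Statistics}. Wiley, 1986.
\bibitem[Vera and Banerjee(2021)]{Vera2021} A.~Vera and S.~Banerjee. The Bayesian prophet: A low-regret framework for online decision making. \emph{Management Science}, 67(3), 2021.
\bibitem[Xu et~al.(2026)]{Xu2026} H.~Xu, O.~Shen, P.~Glynn, Y.~Ye, and P.~Jaillet. A single-sample polylogarithmic regret bound for nonstationary online linear programming. arXiv:2603.14673, 2026.
\bibitem[Zhang(2026a)]{Zhang2026a} J.~Zhang. Tight lower bounds for the multi-secretary problem via Bellman certificates. arXiv:2607.02150, 2026.
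\bibitem[Zhang(2026b)]{Zhang2026b} J.~Zhang. Online resource allocation with continuous random consumption: Regret under degeneracy. arXiv:2607.02196, 2026.
\end{thebibliography}

\newpage
\section{Appendix}\label{sec:appendix}
We use Bernstein's inequality for martingales (\citealp[Appendix B]{Shorack1986}). If a martingale $X$ starts at $0$, has jumps of size at most $h$ and predictable variation at most $\nu$, then
\[
\Prob\{\sup_t|X_t|\ge x\}\le2\exp\Big(-\frac{x^2}{2\nu+2hx/3}\Big).
\]

\subsection{Proof of Theorem \ref{thm:lower}}
Put $N=n/4$, $w=\sqrt{N\log n}$, $\Delta=w/(k+1)$ and $b=\lfloor n/2\rfloor$. Every order has $a=1$ and is either \emph{low} ($u=1/2$) or \emph{high} ($u=1$). The horizon has three phases.
\begin{itemize}
\item On $[0,n/2]$, low orders arrive at rate $1$.
\item On $(n/2,n-4w]$, high orders arrive at a constant rate, and their expected number is $\lambda$.
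\item On $(n-4w,n]$, low and high orders each arrive at rate $1/2$.
\end{itemize}
The two instances have $\lambda=N-\Delta$ and $\lambda=N+\Delta$. With probability $1-e^{-cn}$, the price $1/2$ is dual optimal. The rate of high orders is at least $1/3$ after time $n/2$. So Assumption \ref{as:clear} holds with $\A$ the high orders and $\gamma=1/6$.

Let $X$ be the number of high orders and $X'$ the number of all orders after time $n/2$. They are Poisson with means $\lambda+2w$ and $\lambda+4w$. When the price is $1/2$, we have $R^{off}=(b+X)/2$. A policy that has $y$ units left at time $n/2$, and acts optimally in hindsight afterwards, earns $(b-y+\min\{y,X\}+\min\{y,X'\})/2$. Up to $o(1)$, its regret is therefore the expectation of
\[
h(y)=\tfrac12\E\big[(X-y)^++(y-X')^+\big].
\]

\emph{Part (a).} Accept low orders in the first phase until $y=\lceil\lambda+3w\rceil$ units are left. This succeeds with probability $1-e^{-cn}$. Using $x^+\le e^{\alpha x}/\alpha$ with $\alpha=w/N$ and the Poisson moment generating function, we get
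\[
h(y)\le C(N/w)e^{-w^2/(2N)}\le C.
\]
Afterwards, accept every high order that fits. Accept a low order at time $n-s$ if and only if at least $3s/4+1$ units are left. As in \citet{Vera2021}, the further loss is at most the number of decisions that are wrong in hindsight. Accepting a high order is never wrong. Accepting a low order is wrong only if more than $3s/4$ high orders follow. Rejecting it is wrong only if fewer than $3s/4+1$ orders follow. Both events have probability at most $Ce^{-cs}$, so the expected further loss is at most $C$.

\emph{Part (b).} By Stirling's formula, a Poisson variable with large mean $\nu$ equals an integer $i$ with probability at least $c\nu^{-1/2}e^{-(i-\nu)^2/(2\nu)}$ whenever $|i-\nu|\le\nu^{2/3}$.

Let $y_0=N+3w$. If $\lambda=N+\Delta$, then $y_0$ lies $w-\Delta$ above the mean of $X$. If $\lambda=N-\Delta$, then $y_0$ lies $w-\Delta$ below the mean of $X'$. Call it an \emph{error} if $y<y_0$ in the first case, or $y\ge y_0$ in the second. Sum the Poisson estimate over the integers whose distance beyond $y_0$ is between $\sqrt{N/\log n}$ and $2\sqrt{N/\log n}$. This shows that after an error,
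\[
h(y)\ge c\frac{\sqrt N}{\log n}\exp\Big(-\frac{(w-\Delta)^2}{2N}\Big).
\]
At time $n/2$, a sufficient statistic for $\lambda$ is the number of sampled orders in the second phase, which is Poisson with mean $k\lambda$. The two error probabilities sum to at least the overlap of the two laws of this statistic. Summing over the integers within $\sqrt{kN/\log n}$ of $kN$ shows that the overlap is at least $c(\log n)^{-1/2}e^{-k\Delta^2/(2N)}$. Finally,
\[
(w-\Delta)^2+k\Delta^2=\frac{k}{k+1}N\log n .
\]
Multiplying the two bounds shows that $\E h(y)\ge c\,n^{1/(2k+2)}(\log n)^{-3/2}$ on one of the instances. The $o(1)$ term above is exponentially small in $n$, so the claim follows. \qed

\subsection{Proof of Lemma \ref{lem:penalty}}
By duality, $R^{off}=\min_{p\ge0}\{b^Tp+\sum(u-a^Tp)^+\}$. If $p_i>\Lambda$, then lowering $p_i$ to $\Lambda$ keeps the term of every order with $a_i>0$ at zero. So the minimum is attained in $[0,\Lambda]^m$. Part (a) follows from the identity
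\[
b^Tp+\sum(u-a^Tp)^+-\tilde R=\sum D(p;\xi,x_\xi)+T(p,Y).
\]
For (b), assign each selected order that does not fit to a resource that blocks it. If some order is assigned to resource $i$, then the accepted orders use more than $b_i-1$ of it. Hence the orders assigned to $i$ have $\sum a_i\le(Y_i-b_i)^++1$. Each of them has $a_i>0$, so their total reward is at most $\Lambda(Y_i-b_i)^++\Lambda$. Sum over $i$. \qed

\subsection{Proof of Lemma \ref{lem:moments}}
Let $\theta\in\mathbb R^d$ minimize
\[
\int_I\big[\log(1+e^{\theta^T\chi})-\phi\,\theta^T\chi\big]d\mu+\tfrac12n^{-7}\norm{\theta}_2^2 .
\]
The integrand is nonnegative, and the value at $0$ is at most $n$. Hence $\norm\theta_2\le2n^4$. The first-order condition gives $\int_I\chi(\sigma_\theta-\phi)\,d\mu=-n^{-7}\theta$, whose entries are at most $2n^{-3}$ in absolute value. Rounding $\theta$ toward zero to a point of $\Theta$ changes each entry by at most $dn^{-5}\le n^{-3}$. \qed

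\subsection{Proof of Lemma \ref{lem:gauss}}
The first three derivatives of $\sech$ are bounded in absolute value by $\sech$, $\sech$ and $5\sech$. Hence every partial derivative of $f$ of order $r\le3$ is bounded in absolute value by $5s^{-r}f$. Also $f(x+y)\le e^{\norm y_1/s}f(x)$. Both bounds are preserved by convolution, so they hold for each $f_\Sigma$. The derivative of $f_\Sigma$ in a direction $\dot\Sigma$ is $\frac12\mathrm{tr}(\dot\Sigma\nabla^2f_\Sigma)$. Interpolating linearly between $\Sigma$ and $\Sigma'$ gives $|\log f_\Sigma-\log f_{\Sigma'}|\le\frac52m^2/s\le\beta$, which is (b).

For (a), we have $\Gamma\preceq\Pi$ because $aa^T\preceq mI$. Let $\lambda_t$ be the intensity, and let $W_t$ and $\Gamma_t$ be the values at time $t$. Write $g=f_{\Pi-\Gamma_t}$ and $x=z-W_t$. By It\^o's formula, the bounded process $f_{\Pi-\Gamma_t}(z-W_t)$ has drift
\[
\int\Big[g(x-a)-g(x)+a^T\nabla g(x)-\tfrac12a^T\nabla^2g(x)a\Big]\lambda_t(da).
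\]
By Taylor's theorem, its absolute value is at most $2\cdot\frac56(m/s)^3e\,g(x)\le5m^3s^{-3}g(x)$. Gr\"onwall's inequality over a time of at most $s^2$ gives both bounds. \qed

\subsection{Proof of Proposition \ref{prop:shadow}}
There are $J+6\le M$ stages in the construction. We have $s_j\ge M^{17}$ for $j\le J$, and $s_j\ge M^{14}$ for $j\le J+5$. The epochs of stage $j$ have length at most $s_j^2$. Under Assumption \ref{as:clear}, $\Sigma_j\succeq(\gamma\tau_j-m\tau_{j+1})I\succeq\frac\gamma2\tau_jI$. Using $s_{j-1}=\sqrt Ms_j$ and $\tau_j=M^{12}s_j^2$, we get
\begin{equation}\label{eq:v}
\norm{v_j}_1\le\frac{2\sqrt m\,\norm{z_{j-1}}_2}{\gamma\tau_j}\one\{\norm{z_{j-1}}_\infty\le Ms_{j-1}\}\le\frac1{M^9s_j}.
\end{equation}

\emph{Step 1: the law of one stage.} Condition on everything before stage $j$. If $j\ge J$, the shadow orders in the stage have law exactly $Q_j$.

Let $j<J$. Consider one epoch, fix the earlier shadow orders, and suppose that $Z$ has density $f_\Pi$. By Lemma \ref{lem:gauss}(a), the normalizing constant of the law of $\zeta$ is at least $e^{-\beta}f_\Pi(Z)$. So the joint law of $\zeta$ and $Z'=Z-W(\zeta)$ is at most
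\[
e^{\beta}\,Q_j(d\zeta)\,f_{\Pi-\Gamma(\zeta)}(z')\,dz' .
\]
Given $\zeta$, the real noise $W'$ is independent of $Z'$ and has covariance $\Gamma'=\int_Iaa^T\sigma_\theta\,d\mu$. By Lemma \ref{lem:moments} and (\ref{eq:v}), the entries of $\Gamma'-\Gamma(\zeta)$ are at most $n^{-2}+s_j^2\norm{v_j}_1\le s_j$ in absolute value. Parts (b) and (a) of Lemma \ref{lem:gauss} then give, with the expectation taken over $W'$,
\[
\E f_{\Pi-\Gamma(\zeta)}(z-W')\le e^\beta\,\E f_{\Pi-\Gamma'}(z-W')\le e^{2\beta}f_\Pi(z).
\]
Hence the joint law of $\zeta$ and the updated $Z$ is at most $e^{3\beta}Q_j(d\zeta)f_\Pi(z)\,dz$.

Each epoch is a Markov kernel acting on the shadow history and $Z$, and kernels preserve inequalities between measures. Also $3\beta\le M^{-14}$. By induction over the $M^{12}$ epochs, the joint law of the shadow orders in the stage and the final $Z$ is at most $e^{M^{-2}}Q_j\otimes f_\Pi$.

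\emph{Step 2: the event $\mathcal E$.} Let $X_j$ be the sum of $a$ over the shadow orders of stage $j$ that lie in $\A$, minus $\int_{\A\cap\text{stage }j}a\,d\mu$. Let $\mathcal E$ be the event that, for all $j\le J+5$,
\[
\norm{X_j}_\infty\le M\sqrt{\tau_j}\qquad\text{and}\qquad\norm{z_j}_\infty\le Ms_j .
\]
Under $Q_j$, each coordinate of $X_j$ has variance at most $2\tau_j$, and its mean is at most $\tau_j\norm{v_j}_1\le\sqrt{\tau_j}$ in absolute value. For $j\ge J$, each coordinate of $z_j$ is a martingale with jumps at most $1$ and predictable variation at most $\tau_j\norm{v_j}_1\le s_j^2$. Bernstein's inequality applies in both cases. For $j<J$, the vector $z_j$ is the difference of the final and the initial $Z$, and under $f_\Pi$ each coordinate has $\E e^{\pm Z_i/(2s_j)}=\sqrt2e^{m/4}$. By Step 1, each condition therefore fails with probability at most $Cme^{m/4-cM}$. Since $M\ge C_0m\log n$, we get $\Prob(\mathcal E^c)\le n^{-10}$.

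\emph{Step 3: part (a).} Since $\log(1+x)\le x$, the density of $Q_j$ with respect to the Poisson law with intensity $\mu$ is at most $e^{v_j^TX_j}$. When $\norm{X_j}_\infty\le M\sqrt{\tau_j}=M^7s_j$, this is at most $e^{M^{-2}}$ by (\ref{eq:v}). So, given the past and restricted to this event, the law of the shadow orders in stage $j$ is at most $e^{2M^{-2}}$ times the Poisson law. After stage $J+5$ it equals the Poisson law. Integrating out the stages from last to first gives (a).

\emph{Step 4: parts (b) and (c).} In stage $j$, the compensator of the shadow consumption is $\int a\phi\,d\mu^j$. That of the real consumption is $\int a\phi\,d\mu$, up to the errors from Lemma \ref{lem:moments}. These errors total at most $Kmn^{-2}\le1/\Lambda$ in $\norm\cdot_1$ over the horizon. Apart from them, the real consumption minus the shadow consumption in stage $j$ is
\[
z_j-\Sigma_jv_j+\int_{\A\cap\text{stage }j}a\,(a^Tv_j)(1-\phi)\,d\mu .
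\]
Under Assumption \ref{as:clear}, we have $\Sigma_jv_j=z_{j-1}$ on $\mathcal E$ for $j\ge1$. So the first two terms telescope to $z_{J+5}$. The integrals total at most $m\max_j\norm{v_j}_1\Psi\le\gamma\Psi/(\Lambda M)$ in $\norm\cdot_1$. This proves the pathwise bound in (b).

Put $C_1=2m^{3/2}/\gamma$. For $j\ge J$, given the past, (\ref{eq:v}) gives
\[
\E\norm{z_j}_2^2\le m\tau_j\norm{v_j}_1\le C_1\norm{z_{j-1}}_2\one\{\norm{z_{j-1}}_\infty\le Ms_{j-1}\}.
\]
For $j=J$ the right side is at most $C_1M^{20}$, because $s_{J-1}\le M^{18}$. Six applications of Jensen's inequality give $\E\norm{z_{J+5}}_2\le C_1M^{20/64}$. Hence $\Lambda\E\norm{z_{J+5}}_1\le2\Lambda m^2\sqrt M/\gamma\le CB$.

If all $v_j=0$, then $z_j=0$ for $j\ge J$. On $\mathcal E$ we then have $\Lambda\norm{Y-Y^\circ}_1\le\Lambda mM\sum_js_j+1\le\epsilon\sqrt n/2$, which is (c). \qed

\subsection{Proof of Lemma \ref{lem:comp}}
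Let $\lambda=\delta/(m\Lambda)$, so that $\lambda D\in[0,\delta]$. On this interval, $e^y-1\le(1+\delta)y$ and $1-e^{-y}\ge y/(1+\delta)$. The exponential martingales of the Poisson process therefore give, for each fixed $p$,
\[
\E e^{\lambda(A(p)-(1+\delta)\bar A(p))}\le1,\qquad\E e^{\lambda(\bar A(p)/(1+\delta)-A(p))}\le1 .
\]
Take a grid in $[0,\Lambda]^m$ with $\norm\cdot_1$-mesh $1/n$ and at most $n^{3m}$ points. Both expected maxima over the grid are at most $6m(\log n)/\lambda$. Since $D$ is $1$-Lipschitz in $p$, passing to all $p$ costs at most $C$ in expectation. \qed

\subsection{Proof of Theorem \ref{thm:slow}}
We use the policy of Section \ref{sec:slow} and take $\delta=\epsilon/10$. Let $q=q(\omega^\circ)\in[0,\Lambda]^m$ be an optimal dual solution for the shadow path. Choose it to satisfy Assumption \ref{as:clear}(a) whenever possible; truncation at $\Lambda$ preserves that property. Define
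\[
\Phi(\omega^\circ)=\int D(q;\xi,\phi(\xi))\,d\mu+T(q,Y^\circ).
\]
Since $\pi^\circ$ is feasible, $0\le\Phi\le3m\Lambda n$. The equality case of Lemma \ref{lem:penalty}(a) and the second bound of Lemma \ref{lem:comp} give
\begin{equation}\label{eq:phi}
\E_\mu\Phi\le(1+\delta)\Reg^*+CB .
\end{equation}
When $q$ has margin $\gamma$ on $\A$, we have $\gamma\Psi\le\Phi$. Otherwise $\Psi\le n$. Hence $\gamma\E_\mu\Psi\le\E_\mu\Phi+1$.

Now apply Lemma \ref{lem:penalty}(a) to the real path with $p=q$. The real decisions are predictable, so the first bound of Lemma \ref{lem:comp} applies. That bound is uniform in $p$, so $q$ may depend on the real path. Moreover, $\int D(p;\xi,x(\xi))\,d\mu$ depends on the rule $x$ only through $\int ux\,d\mu$ and $\int ax\,d\mu$. By Lemma \ref{lem:moments}, it differs from $\int D(p;\xi,\phi(\xi))\,d\mu$ by at most $1$. Therefore
\[
\E[R^{off}-\tilde R]\le(1+\delta)\E\Phi+\Lambda\E\norm{Y-Y^\circ}_1+CB .
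\]
We have $\norm{Y-Y^\circ}_1\le m(|\omega|+2n)$, so the event $\mathcal E^c$ contributes at most $C$ by the Cauchy--Schwarz inequality. Under Assumption \ref{as:clear}, Proposition \ref{prop:shadow}(a) and (b) bound the right side by
\[
e^{2/M}(1+\delta+1/M)\,\E_\mu\Phi+CB .
\]
With (\ref{eq:phi}), this proves the first claim. The second follows in the same way from Proposition \ref{prop:shadow}(c). \qed

\subsection{Proof of Lemma \ref{lem:boot}}
Replace $F$ by $1+F/L$. Then $F\ge1$, adding an order at most doubles $F$, and $\norm F_2\le n^3$. Here norms are taken under the Poisson law with intensity $\mu$. Put $\rho=1-\eta/(12\log n)\ge1/2$ and $r=k(1-\rho)/16\ge1$. We claim that
\begin{equation}\label{eq:rhc}
\E\big[(\hE F)^{-r}\big]\le\norm F_\rho^{-r}.
\end{equation}
Given (\ref{eq:rhc}), Markov's inequality shows that $\hE F\ge e^{-\eta}\norm F_\rho$ with probability at least $1-e^{-r\eta}$. By H\"older's inequality,
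\[
\norm F_\rho\ge\E F\cdot\big(\E F/\norm F_2\big)^{2(1-\rho)/\rho}\ge n^{-12(1-\rho)}\,\E F=e^{-\eta}\,\E F .
\]
Together these prove the lemma.

To prove (\ref{eq:rhc}), let $\omega_{>t}$ be an independent Poisson process with intensity $\mu$ restricted to times after $t$. For a set $\zeta$ of orders arriving by time $t$, define
\[
F_t(\zeta)=\big(\E F(\zeta\cup\omega_{>t})^\rho\big)^{1/\rho},\qquad g_t(\zeta,\xi)=\frac{F_t(\zeta\cup\{\xi\})}{F_t(\zeta)}-1\in(-1,1].
\]
The backward equation for the Poisson process gives
\[
\partial_tF_t=-\frac{F_t}{\rho}\int\big((1+g_t)^\rho-1\big)\,d\mu_t .
\]
Let $\hat F_t=\hE F_t(\zeta)$, where $\zeta$ is the bootstrap path up to time $t$. This process is adapted to the history of $S$, with $\hat F_0=\norm F_\rho$ and $\hat F_n=\hE F$. Put $\bar g(\xi)=\hE[F_tg_t]/\hat F_t\in(-1,1]$.

Points $\xi$ of $S$ arrive with intensity $k\mu$, and each multiplies $\hat F_t$ by $1+\bar g(\xi)/k$. Between these points, concavity of $g\mapsto(1+g)^\rho$ gives
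\[
\partial_t\log\hat F_t\ge-\frac1\rho\int\big((1+\bar g)^\rho-1\big)\,d\mu_t .
\]
So the bounded process $\hat F_t^{-r}$ has drift at most
\[
\hat F_t^{-r}\int\Big[k\big((1+\bar g/k)^{-r}-1\big)+\frac r\rho\big((1+\bar g)^\rho-1\big)\Big]d\mu_t .
\]
Since $r+2\le k/2$, Taylor's theorem bounds the first term in the bracket by $-r\bar g+r(r+1)\bar g^2/k$. Since $\bar g\le1$, it bounds the second by $r\bar g-r(1-\rho)\bar g^2/8$. The sum is nonpositive because $r+1\le k(1-\rho)/8$. Hence $\hat F_t^{-r}$ is a supermartingale, which proves (\ref{eq:rhc}). \qed

\subsection{Proof of Theorem \ref{thm:learn}}
For $i\le K+1$, define
\[
H_i(y)=\min_{p\in[0,\Lambda]^m}\Big\{y^Tp+\sum_{\xi\in I_i\cup\dots\cup I_{K+1}}(u-a^Tp)^+\Big\}.
\]
Then $H_1(b)=R^{off}$, and $H_i(y)$ is at least the penalized reward of any selection from $I_i$ onward with inventory $y$. For $i\le K$, put
\[
\ell_i(y,\theta)=H_i(y)-U_i(\theta)-H_{i+1}(y-Y_i(\theta))\ge0 .
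\]
Let $V_i(y)$ be the expected penalized reward of Algorithm \ref{alg} on the real orders from $I_i$ onward, given $S$ and virtual inventory $y$. Put $w_i=\E H_i-V_i$ and $\hat w_i=\hE H_i-\hat V_i\ge0$. In these formulas and in Steps 1 and 2, $\E$ averages over the real orders only. If $\theta$ is the rule used at $(i,y)$, independence of the epochs gives
\begin{equation}\label{eq:rec}
\begin{aligned}
w_i(y)&=\E\ell_i(y,\theta)+\E w_{i+1}(y-Y_i(\theta)),\\
\hat w_i(y)&=\hE\ell_i(y,\theta)+\hE\hat w_{i+1}(y-Y_i(\theta)).
\end{aligned}
\end{equation}
In the last term, the function $\hat w_{i+1}$ is held fixed.

The functions $H_i$, $\hat V_i$ and $\hat V(t,\cdot)$ are nondecreasing and $\Lambda$-Lipschitz in $\norm\cdot_1$. The value of each at $y$ is its value at $y^+$ minus $\Lambda\norm{y^-}_1$. Hence $\ell_i(y,\theta)$, $\hat w_i(y)$, $\hat w_{i+1}(y-Y_i(\theta))$ and $G(y,\xi)$ are $2\Lambda$-Lipschitz in $y$ and depend only on $y^+$. So it suffices to control them on a grid $\mathcal G\subset[0,2n]^m$ with $\norm\cdot_1$-mesh $n^{-4}$ and at most $n^{7m}$ points. We also have $|\Theta|\le n^{11d}$, and $|S|\le2kn$ with probability $1-e^{-cn}$.

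\emph{Step 1: the epochs.} Apply Lemma \ref{lem:boot} with $L=2m\Lambda$ and $\eta=M^{-50}$ to the following functions, for all $i\le K$, $y\in\mathcal G$ and $\theta\in\Theta$:
\[
\ell_i(y,\theta),\qquad H_{K+1}(y),\qquad\hat w_{i+1}(y-Y_i(\theta)).
\]
Adding an order increases each of them by at most $L$. The first two vanish on the empty path. For the third, we condition on the sample after $I_i$, which determines $\hat w_{i+1}$. If that sample has at most $2kn$ points, then $\hat w_{i+1}\le4m\Lambda n\le n^2$, since any selection loses at most $2m\Lambda$ per order.

There are at most $n^{Cm^2}$ functions, and $k\eta^2\ge M^{50}$. So with probability at least $1-1/(2n)$, for all $i\le K$, $y\le b$ and $\theta\in\Theta$,
\begin{equation}\label{eq:good}
\begin{aligned}
\E\ell_i(y,\theta)&\le e^{2\eta}\,\hE\ell_i(y,\theta)+1/K,\\
\E\hat w_{i+1}(y-Y_i(\theta))&\le e^{2\eta}\,\hE\hat w_{i+1}(y-Y_i(\theta))+1/K .
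\end{aligned}
\end{equation}
Since $\E H_{K+1}(y)\le M^{47}$ on $\mathcal G$, on the same event $\E H_{K+1}(y)\le\hE H_{K+1}(y)+C$ for all $y\le b$.

\emph{Step 2: the final interval.} Let $\hat\mu$ put mass $1/k$ on each point of $S$, and let $y_t$ be the real virtual inventory. Each real order increases the selected reward plus $\hat V(t,y_t)$ by $G(y_{t-},\xi)$. Each point of $S$ decreases it by $G(y_{t-},\xi)/k$. Hence
\begin{equation}\label{eq:tailerr}
V_{K+1}(y)-\hat V_{K+1}(y)=\E\int_{I_{K+1}}G(y_{t-},\xi)\,(\mu-\hat\mu)(d\xi).
\end{equation}
For fixed $y$, the value $G(y,\xi)\in[0,1]$ depends only on the sample after the arrival time of $\xi$. So $t\mapsto\int_{(t,n]}G(y,\xi)\,(\mu-\hat\mu)(d\xi)$ is a martingale in reverse time. On $I_{K+1}$, its jumps are at most $1/k$ and its predictable variation is at most $\tau_J/k$. It exceeds $1/\tau_J$ in absolute value with probability at most $2e^{-k/(3\tau_J^3)}\le2e^{-M^9/3}$.

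Take a union bound over $\mathcal G$. With probability at least $1-1/(2n)$, the integral of $G(y,\cdot)$ against $\mu-\hat\mu$ over any subinterval of $I_{K+1}$ is at most $3/\tau_J$ in absolute value, for all $y\le b$. The real orders cut $I_{K+1}$ into at most $\tau_J+1$ intervals in expectation, and $y_t$ is constant on each. So (\ref{eq:tailerr}) is at least $-6$. With Step 1, this gives $w_{K+1}(y)\le\hat w_{K+1}(y)+C$ for all $y\le b$.

\emph{Step 3: conclusion.} On the events of Steps 1 and 2, backward induction with (\ref{eq:rec}) and (\ref{eq:good}) gives
\[
w_1(b)\le e^{2K\eta}\big(\hat w_1(b)+C\big)\le e^{1/M}\hat w_1(b)+C .
\]
By Lemma \ref{lem:penalty}(b), the regret of Algorithm \ref{alg} given $S$ is at most $w_1(b)+m\Lambda$. These events fail with probability at most $1/n$, and the regret given $S$ is always at most $n$.

Finally, let $\pi$ be any $K$-update policy. Since $\hat V_1(b)$ is the optimal value for the bootstrap path, $\hat w_1(b)\le\hE[R^{off}-\tilde R(\pi)]$. Averaged over $S$, the bootstrap path is exactly a Poisson process with intensity $\mu$. Hence the expectation of $\hat w_1(b)$ is at most $\E[R^{off}-\tilde R(\pi)]$, which completes the proof. \qed

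\end{document}
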